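\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\Sq{\mathcal{S}}
\def\Cc{\mathcal{C}^\circ_0}

\begin{document}
\title{A Short Proof of the Classification of Torus Obstructions of Connectivity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohar and \v{S}koda characterized the minimal forbidden minors for the torus that have connectivity 2, and showed that there are 68 of them. We give a short proof of their characterization that needs neither the genus formula for 2-sums nor a list of building blocks. We then derive the list, and the number 68, directly.
\end{abstract}

\section{Introduction}

For every surface, the graphs that embed in it are described by finitely many minimal forbidden minors, called \emph{obstructions}~\cite{RS}. They are known only for the sphere and the projective plane. For the torus, thousands have been found~\cite{MW}, and complete lists exist for those without a $K_{3,3}$ minor~\cite{GMC}, those without a $K_5$ minor~\cite{U}, and those of connectivity~2. The last result is due to Mohar and \v{S}koda~\cite[Theorem~8.10 and Corollary~8.11]{MS}.

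Their proof starts from the formula of Decker, Glover and Huneke~\cite{DGH} for the genus of a 2-sum. It follows four graph parameters through all minor-operations, for an arbitrary orientable surface, and sets aside two special families, hoppers and dumbbells. The result is then specialized to the torus with the help of a list of graphs obtained in a separate paper~\cite{MSalt}. This list is needed even for the structural part of the theorem, because the toroidality of the building blocks is read off from it.

In this paper we work in the torus from the start. One application of Euler's formula decides when a 2-sum is toroidal (Sect.~\ref{sc-terminals}), and the building blocks are shown to be toroidal without knowing what they are (Sect.~\ref{sc-critical}). The characterization follows in Sect.~\ref{sc-torus}. Only the count requires the list, which we derive in Sect.~\ref{sc-blocks}. No result of~\cite{DGH,MS,MSalt} is assumed. We do not treat the results of~\cite{MS} on surfaces of higher genus.

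Several ideas come from these papers. Lemmas~\ref{lm-build} and~\ref{lm-key} amount to the toroidal case of the formula in~\cite{DGH}. Cutting the terminals in two, counting label changes, and the rerouting of a subdivided $K_4$ or $K_{2,3}$ in Lemma~\ref{lm-identify} are taken from~\cite{MSalt}, which also has Lemma~\ref{lm-alt} and a case of Lemma~\ref{lm-word}. The embedding obtained from a hexagon by way of an edge at a terminal appears in~\cite{MS}, where the edge is found by inspection of the list. The change of the 2-cut in the proof of Theorem~\ref{th-main} is also from~\cite{MS}. Our way of rearranging a graph at its cut vertices is familiar from PQ-trees~\cite{BL}.

\section{Notation}

Graphs are finite and, unless stated otherwise, simple. A graph is \emph{toroidal} if it embeds in the torus, so planar graphs are toroidal. The \emph{Kuratowski graphs} are $K_5$ and $K_{3,3}$. In a subdivision of a graph, the paths that replace its edges are called \emph{segments}.

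A \emph{bridge} of a subgraph $L$ of $G$ is an edge outside $L$ with both ends in $L$, or a component of $G-V(L)$ with its edges to $L$. Its vertices in $L$ are its \emph{attachments}. Two bridges of a cycle $C$ \emph{avoid} each other if $C$ can be divided into two closed arcs, each containing the attachments of one bridge. Otherwise they \emph{overlap}.

Besides the theorems of Kuratowski and Menger and Euler's formula, we use the following standard facts (see~\cite{MT}). Bridges drawn on the same side of a cycle $C$ in the plane avoid each other. Conversely, pairwise avoiding bridges, each of which is planar together with $C$, can all be drawn on one side of $C$. Finally, all faces of a connected nonplanar graph embedded in the torus are disks.

\section{Graphs with terminals}
\label{sc-terminals}

From now on, graphs have two distinguished vertices $x$ and $y$, the \emph{terminals}. A \emph{minor-operation} deletes an edge or contracts an edge other than $xy$; a vertex contracted into a terminal becomes that terminal. In forming a \emph{minor} we may also delete non-terminal vertices. We write $A^+$ for $A$ with the edge $xy$ added if it is missing. The notation $A\cup B$ implies that $A$ and $B$ share no vertices except the terminals. If neither contains $xy$, then $A\cup B$ and $(A\cup B)^+$ are the \emph{$xy$-sums} of $A$ and $B$.

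The multigraph $A/xy$ is obtained from $A-xy$ by identifying the terminals to a vertex $z$. Each edge at $z$ is labelled X or Y according to its former end. In a plane embedding of $A/xy$, a \emph{change} is a pair of consecutive edges at $z$ with different labels.

We say that $A$ \emph{fits in a $2k$-gon} if it can be drawn without crossings in a disk whose boundary carries $2k$ corners, named $x$ and $y$ alternately. An edge at a terminal may end at any corner with that name. For $k=1,2,3$ we call $A$ \emph{flat}, \emph{square} and \emph{hexagonal}, respectively. The following facts are used without further mention.
\begin{itemize}
\item $A$ is flat if and only if $A^+$ is planar.
\item Consecutive corners with the same name can be merged. Hence $A$ fits in a $2k$-gon if and only if $A/xy$ has a plane embedding with at most $2k$ changes.
\item If $A$ fits in a $2k$-gon, then so does every minor of $A$. So does the union of $A$ with a flat graph, such as the edge $xy$, since the flat graph can be drawn along a side.
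\end{itemize}

The theorem of~\cite{MS} is phrased in terms of the following parameters. Let $g$ be the genus, $g^+(A)=g(A^+)$ and $\theta=g^+-g$. A face is \emph{alternating} if its boundary walk visits $x,y,x,y$ in this cyclic order; this is impossible in the plane. Put $g_a(A)=g(A)-1$ if some minimum genus embedding of $A$ has an alternating face, and $g_a(A)=g(A)$ otherwise. Put $g_a^+(A)=g_a(A^+)$.

\begin{lemma}
\label{lm-alt}
We have $g_a(A)=0$ if and only if $A$ is planar or square, and $g_a^+(A)=0$ if and only if $A$ is square.
\end{lemma}

\begin{proof}
Let $A$ be nonplanar. Either of the conditions ``$g_a(A)=0$'' and ``$A$ is square'' forces every component that misses a terminal to be planar, so we may assume that $A$ is connected. Given an alternating face in the torus, join the two occurrences of $x$, and the two of $y$, by arcs in that face that cross once. Cutting along the two resulting closed curves shows that $A$ is square.

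Conversely, draw a square graph in a rectangle with $x,y,x,y$ at the midpoints of the sides, and identify opposite sides. The face containing the vertices of the rectangle is alternating. The second assertion is the first one applied to $A^+$.
\end{proof}

The next lemma is a well-known rooted form of Kuratowski's theorem.

\begin{lemma}
\label{lm-rooted}
Let $A^+$ be 2-connected and nonplanar. If $A$ is nonplanar, then it has a minor that is a Kuratowski graph, with two of its vertices as terminals. If $A$ is planar, then it has a minor $K-xy$, where $K$ is a Kuratowski graph with adjacent terminals.
\end{lemma}

\begin{proof}
In the first case, take a Kuratowski subdivision in $A$ and contract two disjoint paths from $\{x,y\}$ to it. Then contract parts of segments to move $x$ and $y$ onto distinct branch vertices. In the second case, a Kuratowski subdivision in $A^+$ uses $xy$, and we move $x$ and $y$ to the two ends of its segment.
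\end{proof}

There are four simple ways to obtain an embedding in the torus.

\begin{lemma}
\label{lm-build}
The graph $A\cup B$ is toroidal if $A$ and $B$ are both planar, if they are both square, or if $A$ is flat and $B^+$ is toroidal. If $B$ is hexagonal, then $B^+$ is toroidal.
\end{lemma}

\begin{proof}
In the first case, draw $A$ and $B$ on two spheres and join these by tubes at $x$ and at $y$. In the second, use the map on the torus that has vertices $x,y$, four edges between them, and two quadrilateral faces. In the third, draw $A$ along the edge $xy$ of $B^+$. For the last assertion, identify opposite sides of the hexagon.
\end{proof}

The following converse takes the place of the genus formula.

\begin{lemma}
\label{lm-key}
Suppose that $A$ is connected and nonplanar and that $B$ is not flat. If $A\cup B$ is toroidal, then $A$ and $B$ are both square.
\end{lemma}

\begin{proof}
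We may assume that $xy\notin E(B)$. Embed $A\cup B$ in the torus. Every face $F$ of $A$ is a disk. Call $F$ \emph{large} if the occurrences of $x$ and $y$ on its boundary form $2k_F\ge4$ runs. The part of $B$ in a large face fits in a $2k_F$-gon, and the part in any other face is flat. Since $B$ is not flat, a large face exists.

Erase $B$, and inscribe in each large face $F$ a $2k_F$-gon with one corner in each run. The sides of these polygons form a multigraph $M$ all of whose edges join $x$ to $y$. Let $2\ell(f)$ be the total boundary length of a face $f$ of $M$, and $\chi(f)$ its Euler characteristic. Since $M$ has two vertices and $\sum_f\ell(f)$ edges, Euler's formula gives
\[
\sum_f\bigl(\ell(f)-\chi(f)\bigr)=2 .
\]
A term is $0$ for a disk with two sides and $1$ for a disk with four sides. Every other term is at least $2$; for an annulus, note that each boundary walk has length at least two.

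Every inscribed polygon is a face of $M$ and contributes at least $1$. The other faces contain $A$, which is not flat, so one of them also contributes at least $1$. Hence there is just one inscribed polygon, it has four sides, and the other faces of $M$ are one disk with four sides and disks with two sides. Thus each of $A$ and $B$ is the union of a square graph with flat graphs.
\end{proof}

\section{Critical classes}
\label{sc-critical}

A graph is \emph{critical} for a property if it lacks the property but acquires it after any minor-operation. Among the connected graphs without the edge $xy$, let $\K$, $\Sq$ and $\A$ be the classes of those critical for being \emph{flat}, \emph{square}, and \emph{planar or square}, respectively. The three \emph{Kuratowski pieces} are $K_5-xy$, $K_{3,3}-xy$, and $K_{3,3}$ with non-adjacent terminals.

\begin{lemma}
\label{lm-pieces}
The class $\K$ consists of the three Kuratowski pieces. All three are square.
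\end{lemma}

\begin{proof}
A Kuratowski piece $A$ is not flat. After a minor-operation in $A$, the graph $A^+$ has at most nine edges and is not $K_{3,3}$, so it is planar.

Conversely, let $A\in\K$. The edge $xy$ lies on a cycle of $A^+$, and deleting any edge other than $xy$ makes $A^+$ planar. So a nonplanar block of $A^+$ contains all its edges, and Lemma~\ref{lm-rooted} shows that $A$ is a Kuratowski piece.

Finally, $A-x-y$ is a triangle, a 4-cycle or $K_{1,3}$. Accordingly the labels around $z$ can be arranged as XY\,YX\,XY, as X\,Y\,X\,Y, or as XY\,YX\,XY.
\end{proof}

The rest of this section shows that $B^+$ is toroidal for every $B\in\Sq\cup\A$. We always write $H=B-x-y$.

\begin{lemma}
\label{lm-identify}
If $B\in\A$, then $B/xy$ is planar.
\end{lemma}

\begin{proof}
Suppose not. No minor-operation can leave both $B$ and $B/xy$ nonplanar. Hence $B-x$ is planar, for otherwise we could delete an edge at $x$. Likewise $B-y$ is planar.

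Let $L\subseteq H$ be a subdivision of $K_4$ or $K_{2,3}$, where we regard the latter as having three segments. All plane embeddings of $L$ have the same facial cycles, and any two of these meet in one segment. Let $U_x$ and $U_y$ be the components of $B-V(L)$ containing $x$ and $y$, and let $N$ be the set of their neighbors in $L$. Call $L$ a \emph{frame} if no face of $L$ contains $N$.

A frame exists. Indeed, a Kuratowski subdivision in $B/xy$ contains $z$. Choose a branch vertex that is $z$ or an end of the segment through $z$, and delete it together with the interiors of its segments. Moreover, $U_x\ne U_y$ for every frame, since otherwise contracting an edge of $U_x$ would leave $B$ and $B/xy$ nonplanar.

Choose a frame with $U_x$ as large as possible, and subject to this a subdivision of $K_4$ if possible. Take plane embeddings of $B-U_y$ and $B-U_x$. Let $C$ be the face of $L$ containing $U_x$ in the first, and $C'$ the face containing $U_y$ in the second. Then $C\ne C'$. As $B$ is nonplanar, $U_x$ cannot be added to the second embedding inside $C$. So some bridge $D$ drawn there overlaps the bridge containing $U_x$.

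In the first embedding $D$ lies in another face. Hence its attachments lie on one segment of $C$, and $U_x$ has a neighbor strictly between the extreme attachments $p$ and $q$. Reroute the segment from $p$ to $q$ through $D$. This enlarges $U_x$. The new set $N$ contains $p$, $q$ and all old members of $N$ that remain in $L$. If $D$ has a third attachment, it also contains an inner vertex of the new path. So a face containing the new $N$ would contain the whole rerouted segment, and the corresponding old face would contain the old $N$. We thus obtain a better frame, with one possible exception: $L$ is a subdivision of $K_{2,3}$ and the attachments of $D$ are its two vertices of degree three.

In the exceptional case, every bridge containing neither terminal has its attachments on one segment. Otherwise $L$ would extend to a frame subdividing $K_4$ with the same $U_x$. Hence, in the second embedding, all exceptional bridges can be moved to the face different from $C$ and $C'$. Now $U_x$ can be added inside $C$, a contradiction.
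\end{proof}

Suppose that $B/xy$ is embedded in the plane. We give each vertex of $H$ the labels of its edges to $z$. The \emph{outline} $H_0$ is the boundary of the face of $H$ that contains $z$. It includes all labelled vertices, each of its blocks is a vertex, an edge or a cycle, and the rest of $H$ lies in the disks bounded by its cycles. We may therefore redraw $H_0$, $z$ and the edges at $z$ in any way in which the cycles of $H_0$ bound empty disks. Refilling the disks gives another embedding of $B/xy$.

\begin{lemma}
\label{lm-hexagon}
Let $B/xy$ be planar, and let $e$ join a terminal to a vertex of $H$. If $B-e$ is square, then $B$ is hexagonal.
\end{lemma}

\begin{proof}
Fix an outline $H_0$ for $B$. Embed $(B-e)/xy$ with at most four changes, and erase the part of $H$ not in $H_0$. Whatever is now separated from $z$ by a cycle of $H_0$ has no labels in $B-e$, and it consists of pieces that meet the rest in at most one vertex each. Redraw these pieces on the side of $z$, with their cycles bounding empty disks. All of $H_0$ now borders the face of $H_0$ containing $z$. So we can add $e$, creating at most two more changes, and refill the disks.
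\end{proof}

\begin{lemma}
\label{lm-toroidal}
If $B\in\Sq\cup\A$, then $B^+$ is toroidal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-build}, we may assume that $B$ is neither planar nor hexagonal. Then $B\in\A$, so $B/xy$ is planar, and both terminals have degree at least four. For each edge $e$ at a terminal, $B-e$ is not square by Lemma~\ref{lm-hexagon}, so it is planar. Thus every Kuratowski subdivision $K$ in $B$ contains all edges at the terminals. It follows that $B$ has no $K_{3,3}$ minor, that $K$ is a subdivision of $K_5$, and that $x$ and $y$ are branch vertices of $K$ of degree four in $B$.

The segment $P$ from $x$ to $y$ has an inner vertex, as $xy\notin E(B)$. A path in $H$ from the interior of $P$ to $K-V(P)$ would give a $K_{3,3}$ minor. So the component of $H$ containing the interior of $P$ sends just one edge to each terminal, and with these edges it is flat. In the rest of $B$ the terminals have degree three. Hence $B$ is hexagonal, a contradiction.
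\end{proof}

\section{Torus}
\label{sc-torus}

For a parameter $P$, let $\Cc(P)$ be the class of graphs without the edge $xy$ for which $P$ equals $1$ and drops to $0$ after any minor-operation. We can now prove the main theorem.

\begin{theorem}[Mohar and \v{S}koda~\cite{MS}]
\label{th-main}
Let $G$ be an $xy$-sum of connected graphs $G_1$ and $G_2$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $G_1\in\Cc(g^+)$,
\item $G_2\in\Cc(g_a)\cup\Cc(g_a^+)$,
\item $xy\in E(G)$ exactly when $G_1\notin\Cc(g)$ and $G_2\notin\Cc(g_a)$, and
\item $G_2\in\Cc(g_a^+)$ whenever $\theta(G_1)=\theta(G_2)=0$.
\end{enumerate}
Then $G$ is an obstruction for the torus. Conversely, every obstruction for the torus of connectivity 2 has this form.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lm-build}, \ref{lm-pieces} and~\ref{lm-toroidal}, every graph in $\K\cup\Sq\cup\A$ has $g^+=1$. So, by Lemma~\ref{lm-alt}, the connected members of $\Cc(g^+)$, $\Cc(g_a^+)$ and $\Cc(g_a)$ form $\K$, $\Sq$ and $\A$, respectively. The four conditions therefore say:
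\begin{enumerate}[label=(\roman*)]
\item $G_1$ is a Kuratowski piece;
\item $G_2\in\Sq\cup\A$;
\item $xy\in E(G)$ exactly when $G_1$ and $G_2$ are both planar;
\item if $G_1$ and $G_2$ are both nonplanar, then $G_2\in\Sq$.
\end{enumerate}

Assume that these hold. One of $G_1,G_2$ is nonplanar, or else $G$ contains the nonplanar graph $G_1^+$. As $G_1$ is not flat and $G_2$ is not square, Lemma~\ref{lm-key} shows that $G$ is not toroidal. We check with Lemma~\ref{lm-build} that deleting or contracting any edge makes it toroidal.

An operation in $G_1$ makes $G_1$ flat, and $G_2^+$ is toroidal. If an operation in $G_2$ makes $G_2$ square, we are done because $G_1^+$ is square. If it does not, then $G_2\in\A\setminus\Sq$ and the operation makes $G_2$ planar. In this case $xy\notin E(G)$ by (iii), and $G_1$ is planar by (iv). Finally, let $xy\in E(G)$. Deleting $xy$ leaves the union of two planar graphs. Contracting it leaves the planar graph $G_1/xy$ and the toroidal graph $G_2/xy$, joined at one vertex. Thus $G$ is an obstruction.

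Conversely, let $G$ be an obstruction of connectivity 2. Write $G=A\cup B$, where $A$ and $B$ both have non-terminal vertices. Then $A$ and $B$ are connected, and $A^+$ and $B^+$ are 2-connected proper minors of $G$, hence toroidal. By Lemma~\ref{lm-build}, neither of $A,B$ is flat, they are not both planar, and they are not both square. We may assume that $B$ is not square and $xy\notin E(B)$. Among all such decompositions, over all 2-cuts, choose one with $A$ nonplanar if there is one.

Let $K$ be the minor of $A$ given by Lemma~\ref{lm-rooted}. It is not flat, and it is nonplanar if $A$ is. By Lemma~\ref{lm-key}, $K\cup B$ is not toroidal, so $A=K$. Hence (i) holds with $G_1=A-xy$. Put $G_2=B$.

Let $B'$ arise from $B$ by a minor-operation, so that $A\cup B'$ is toroidal. If $A$ is nonplanar, then $B'$ is square by Lemma~\ref{lm-key}. Thus $B\in\Sq$, which gives (iv), and (ii) in this case.

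If $A$ is planar, then $B$ is nonplanar, and we claim that $B\in\A$. Suppose that $B'$ is neither planar nor square. By Lemma~\ref{lm-key}, it is disconnected. So $B'=B-b$ for an edge $b$, and $B'$ has components $B_x\ni x$ and $B_y\ni y$, with $B_x$ nonplanar, say. The end $u$ of $b$ in $B_x$ is not $x$, since $G$ is 2-connected. With terminals $x$ and $u$, the graph $G$ is the union of $B_x$ and the graph $R$ formed by $A$, $B_y$ and $b$. Since $R/xu$ has the nonplanar minor $A^+$, the graph $R$ is not square. This contradicts the choice of the decomposition and proves (ii).

If $G_1$ and $G_2$ are planar, then $xy\in E(G)$ by Lemma~\ref{lm-build}. If $xy\in E(G)$, then $G_1\cup G_2$ is toroidal, so $G_1$ and $G_2$ are planar by Lemma~\ref{lm-key}. This proves (iii).
\end{proof}

\section{Building blocks}
\label{sc-blocks}

To count the obstructions, we determine $\Sq$ and $\A$, up to exchanging $x$ and $y$. We describe $B$ by the labelled graph $H$, writing W for a vertex with both labels. A cycle is given by the list of its labels. Let $V_k$ be an unlabelled center with $k$ pendant neighbors labelled W. An entry $V_k$ in a cycle means that the center lies on the cycle. We also need four graphs with a root $r$:
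\[
T=(r,\mathrm{W,W}),\qquad Q_X=(r,\mathrm{X,Y,X}),\qquad Q_Y=(r,\mathrm{Y,X,Y}),
\]
and the graph $F$ obtained by joining $r$ to the center of $V_2$. Each has $V_2$, rooted at its center, as a minor; in $Q_X$ and $Q_Y$, contract the vertex opposite $r$ into its terminal. Table~\ref{tb-list} defines six classes. The vertices of $Z_6$ are numbered $1,\dots,6$, with X at the odd ones.

\begin{table}[ht]
\centering
\begin{tabular}{|c|p{0.74\textwidth}|c|}
\hline
class & the labelled graph $H$ & size\\
\hline
$\B_1$ & $K_4$ labelled X,Y,Y,Y or X,X,Y,Y; $K_{2,3}$ with its vertices of degree two labelled X,Y,Y & 3\\
\hline
$\B_2$ & the disjoint union of two of the Kuratowski pieces (W,W,W), (X,Y,X,Y), $V_3$, possibly equal & 6\\
\hline
$\B_3$ & two rooted graphs glued at their roots: $TT$, $TF$, $FF$ with root labelled W; $TQ_X$, $FQ_X$, $Q_XQ_X$ with root labelled Y; $Q_XQ_Y$ & 7\\
\hline
$\B_4$ & $V_5$, $(V_2,\mathrm{W,W,W})$, $(V_2,\mathrm{X,Y,X,Y})$, $(V_2,\mathrm{X},V_2,\mathrm{Y})$ & 4\\
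\hline
$\B_5$ & $Z_5=(\mathrm{W,W,W,W,W})$, $Z_6=(\mathrm{X,Y,X,Y,X,Y})$ & 2\\
\hline
$\B_6$ & $(V_1,\mathrm{W,W,W,W})$; $Z_5$ with a chord; $Z_6$ with the chord $14$; $Z_6$ with the chord $13$ and with $2$ relabelled W; $Z_6$ with a new vertex adjacent to $1,3,5$ & 5\\
\hline
\end{tabular}
\caption{The building blocks.}
\label{tb-list}
\end{table}

An \emph{expansion} of a word in X, Y, W replaces each W by XY or YX. A word \emph{contains} the words obtained from it by deleting letters and replacing some letters W by X or Y.

\begin{lemma}
\label{lm-word}
If every expansion of a cyclic word has at least $2k\ge4$ changes, then the word contains $\mathrm{W}^{2k-1}$ or $(\mathrm{XY})^k$.
\end{lemma}

\begin{proof}
The word $\mathrm{W}^n$ has an expansion with at most $n+1$ changes. For any other word, start at a letter X or Y and expand each W so that it begins with the preceding label. Each change is then caused by a different letter. Read as the labels they introduce, these letters alternate.
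\end{proof}

Consider a connected outline $H_0$. A \emph{branch} at a vertex $r$ is a component of $H_0-r$ together with $r$ and the edges between them. A \emph{bundle} with root $r$ is a union of branches at $r$; the labels of $r$ are not counted in it. We are free to reflect bundles and to permute the branches and labels at any vertex. A bundle \emph{reads as} XYX if it can be drawn so that its labels, listed from the root around to the root, form three possibly empty runs X, Y, X. Reading as YXY or XY is defined in the same way.

A bundle is \emph{light} if it reads as XY, \emph{heavy} otherwise, and \emph{mixed} if it has both labels. A light bundle still reads as XY when the labels of its root are added. If the bundles hanging from a cycle are light, give each vertex of the cycle the letter X, Y, W or no letter, according to the labels at that vertex and in its bundle. These letters form the \emph{word} of the cycle. Each expansion of the word is realized by a drawing, up to repeated labels, and each word contained in it is realized by a minor.

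\begin{lemma}
\label{lm-cycle}
Suppose that $B/xy$ is planar and that $B$ is not square and has no minor in $\B_2\cup\B_3\cup\B_4$. Then the outline has a cycle from which only light bundles hang and whose word contains $\mathrm{W}^5$ or $(\mathrm{XY})^3$.
\end{lemma}

\begin{proof}
Each component of $H$ forms a graph $A$ with the terminals. If $A$ is not flat, then a nonplanar block of $A^+$ contains $xy$, because $A/xy$ is planar. So $A$ has a Kuratowski piece as a minor by Lemma~\ref{lm-rooted}. As $\B_2$ is excluded, all components but one are flat, and we may assume that $H$ is connected.

Consider a heavy bundle in which all smaller bundles pointing away from the root are light. If it has several branches, then it consists of two light mixed branches. We call it a \emph{fork}; it has a rooted $V_2$ minor and reads both as XYX and as YXY. If it is a single branch, then its root lies on a cycle in it, with light bundles at the other vertices. We call it a \emph{loop}. Close up the word of these other vertices by W, by X or Y, or by WW. Lemma~\ref{lm-word} then gives, respectively:
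\begin{enumerate}[label=(\alph*)]
\item a loop has a rooted minor $T$, $Q_X$ or $Q_Y$, and hence also $V_2$;
\item it has the rooted minor $Q_Y$ if it does not read as XYX, and $Q_X$ if it does not read as YXY;
\item it has the rooted minor $(r,\mathrm{W,W,W})$ or $(r,\mathrm{X,Y,X,Y})$ if it reads as neither.
\end{enumerate}

Since $B$ is not flat, there is a heavy bundle. Let $J_1$ be one with fewest vertices, and $r_1$ its root. Suppose that the other branches at $r_1$ form a light bundle. Then $J_1$ is not a fork, as $B$ is not square, and its cycle is as required by Lemma~\ref{lm-word}. Otherwise these branches contain a fork or loop $J_2$ pointing away from $r_1$, with a root $r_2$ that may equal $r_1$. We show that this is impossible.

As $\B_4$ is excluded, (a) and (c) show that each $J_i$ reads as XYX or as YXY. If $J_i$ is a fork, add to it the labels of $r_i$ and all branches at $r_i$ that contain no edge of $J_1\cup J_2$. (If two forks share their root, do this only once.) None of these branches is mixed, or $B$ would have a $V_5$ minor. So $J_i$ still reads both ways.

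Obtain $U$ from $H_0$ by deleting the non-root vertices of $J_1$ and $J_2$ and the roots of forks. Each component of $U$ contains or is adjacent to $r_1$, and likewise $r_2$. There is at most one component unless $J_1$ and $J_2$ are both forks. Contracting a component gives a vertex at which two of $T,F,Q_X,Q_Y$ are rooted, a fork giving $F$.

If $U$ has both labels in one component, we obtain a minor in $\B_3$. If it has them in different components, we obtain $(V_2,\mathrm{X},V_2,\mathrm{Y})$. So we may assume that $U$ has no label Y. As $B$ is not square, $J_1$ and $J_2$ do not both read as XYX. By (b) we may assume that $J_1$ has the rooted minor $Q_Y$ and reads as YXY. If $U$ has a label X, we again obtain a minor in $\B_3$. If $U$ has no labels, then $J_2$ does not read as YXY, and (b) gives the minor $Q_XQ_Y$.
\end{proof}

\begin{theorem}[Mohar and \v{S}koda~\cite{MS,MSalt}]
\label{th-list}
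$\Sq=\B_1\cup\dots\cup\B_5$ and $\A\setminus\Sq=\B_6$.
\end{theorem}

\begin{proof}
The proof has four parts.

\medskip\noindent\emph{The listed graphs are not square.}
For $\B_1$, the graph $B/xy$ is a Kuratowski graph. For $\B_2$, each piece would use all four corners, so a path between the corners $x$ in one piece would cross a path between the corners $y$ in the other.

For $\B_3$, $\B_4$ and $\B_5$, note that the labels of a branch are consecutive around $z$ and that the order along a cycle is respected. Each of $T,F,Q_X,Q_Y,V_2$ contains at least two changes. In $\B_3$, a total of four would require both rooted graphs to read as XYX with no Y at the root, or both as YXY with no X at the root. Neither is possible. In $(V_2,\mathrm{X},V_2,\mathrm{Y})$, each passage between X and Y takes at least three changes. In the other graphs of $\B_4\cup\B_5$, at least five changes are evident. Each graph in $\B_6$ has a proper minor in $\B_5$.

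We also note that the graphs in $\B_2\cup\B_3\cup\B_4\cup\B_6$ are nonplanar. Those in $\B_2$ contain a Kuratowski piece and a further $x$--$y$ path. The last four in $\B_6$ have a cycle with three pairwise overlapping bridges. The rest have the minor $V_3$, which is $K_{3,3}$.

\medskip\noindent\emph{The listed graphs are critical.}
Flat components of $H$ may be ignored. We use two sufficient conditions for being square:
\begin{enumerate}[label=(\arabic*)]
\item the outline is a cycle with light bundles, whose word has at most five letters and is not $\mathrm{W}^5$;
\item the outline has a vertex whose branches are all light, at most four of them mixed.
\end{enumerate}
In $\B_1$, an operation makes $B/xy$ planar and leaves at most five labelled vertices, not five with label W. Lemma~\ref{lm-word} applies, since parallel edges at $z$ can be drawn side by side in either order. In $\B_2$, an operation makes one piece flat.

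In $\B_3$, an operation inside one rooted graph turns it into light branches, at most two of them mixed. With the labels of the root, these read both as XYX and as YXY, so they can match the other rooted graph. Deleting a label of the root lets both rooted graphs read alike, and contracting the root into a terminal leaves only paths.

In $\B_4$, an operation at a pendant vertex gives (1) or (2). An operation on the cycle or its labels leaves a copy of $V_2$, which takes in the labels and unmixed branches at its center. The remainder reads as XYX or as YXY.

In $\B_6$, the following operations give a planar graph: contracting the pendant edge, deleting the chord, removing a label of the relabelled vertex, and deleting or contracting an edge at the new vertex. Every other operation in $\B_5\cup\B_6$ removes a label from the cycle's word, shortens the cycle or breaks it, and gives (1) or (2).

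\medskip\noindent\emph{Every $B\in\Sq$ is listed.}
It suffices to find a listed minor. If $B/xy$ is planar, Lemma~\ref{lm-cycle} provides one. Otherwise $B-x$ and $B-y$ are planar, as in Lemma~\ref{lm-identify}, so a Kuratowski subdivision in $B/xy$ uses both labels at $z$. If $z$ is inside a segment, contract into $y$ the part of the segment on its side. Now $z$ is a branch vertex, and shortening all segments gives a minor in $\B_1$.

\medskip\noindent\emph{Every $B\in\A\setminus\Sq$ is in $\B_6$.}
It suffices to find a minor in $\B_6$. By criticality, $B$ has no minor in $\B_2\cup\B_3\cup\B_4$, and neither $Z_5^+$ nor $Z_6^+$ is a minor of $B$. Let $C$ be the cycle given by Lemmas~\ref{lm-identify} and~\ref{lm-cycle}. Its word contains $(\mathrm{XY})^3$ or equals $\mathrm{W}^5$, since $\mathrm{W}^5$ with one more letter contains $(\mathrm{XY})^3$. No other component of $H$ has both labels, as it would supply the edge $xy$.

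Suppose that a mixed branch hangs from $C$, and contract it to a pendant vertex labelled W. If the word is $\mathrm{W}^5$, we obtain $(V_1,\mathrm{W,W,W,W})$. Otherwise, contracting the pendant vertex into a suitable terminal gives the excluded minor $Z_6^+$.

We may thus assume that $x$ and $y$ lie in different bridges of $C$. Their attachments are given by the word of $C$. The other bridges lie inside $C$ or have only one attachment, so they avoid each other. As $B$ is nonplanar, one of them, $D$, overlaps the bridges of both $x$ and $y$.

If the word is $\mathrm{W}^5$, the attachments of $D$ are not confined to an arc between consecutive letters. Two of them can then be moved, by contracting edges of $C$, to non-consecutive letters. This gives $Z_5$ with a chord.

Otherwise, number six alternating letters as in $Z_6$. If two attachments of $D$ leave at least two numbered vertices in each open arc between them, we obtain $Z_6$ with the chord $14$. If $D$ attaches to $1,3,5$ or to $2,4,6$, we obtain the last graph of $\B_6$.

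In the remaining case, the attachments lie in a closed arc spanning three consecutive numbered vertices. This is clear if they are all numbered, as no two are opposite. If one lies strictly between $1$ and $2$, say, then all lie in the arc $6,1,2,3$, and they cannot meet both $[6,1)$ and $(2,3]$. By symmetry, let the arc be $1,2,3$. Since $D$ overlaps both bridges, the open arc between its extreme attachments carries both labels. Contract this open arc to a vertex and move the two attachments to $1$ and $3$. This gives the fourth graph of $\B_6$.
\end{proof}

\begin{corollary}[Mohar and \v{S}koda~\cite{MS}]
The torus has exactly 68 obstructions of connectivity 2.
\end{corollary}

\begin{proof}
By Theorems~\ref{th-main} and~\ref{th-list}, the pair $(G_1,G_2)$ consists of any of the three Kuratowski pieces and one of the 22 graphs in $\Sq$, or of one of the two planar pieces and one of the five graphs in $\B_6$. Each pair determines $G$, because (iii) decides the edge $xy$ and each piece has an automorphism exchanging the terminals. The 18 pairs with $G_2\in\B_2$ give the ten unions of three Kuratowski pieces. So there are at most $10+3\cdot16+2\cdot5=68$ graphs, and it remains to distinguish them.

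Let $B$ be a Kuratowski piece or a listed graph outside $\B_2$, other than the two graphs in $\B_1$ with a terminal of degree one. For each vertex $v$, every component of $H-v$ has both labels. The unlabelled vertices are pairwise non-adjacent and have degree at least three. Hence $B^+$ is 3-connected. So, apart from the two exceptions, $\{x,y\}$ is the only 2-cut of $G$. Then $G$ determines its three Kuratowski pieces, or else its square side $G_1$ and its non-square side $G_2$.

In the two exceptional cases, $G_2$ is a planar Kuratowski piece with terminals $a,y$, plus the edge $xa$. Then $G$ has exactly two 2-cuts, $\{x,y\}$ and $\{a,y\}$. The minimal sides of these cuts induce a nonplanar graph on $V(G_1)$ and the planar piece, respectively. Again $G$ determines the pair.
\end{proof}

\section{Open problems}

Our arguments leave the following questions untouched.
\begin{enumerate}[label=(\arabic*)]
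\item Mohar and \v{S}koda~\cite{MSalt} conjectured that a graph embeds in the orientable surface of genus $k$ if it is critical for the property $g_a<k$. Lemma~\ref{lm-toroidal} reaches the connected graphs without the edge $xy$ for $k=1$ and uses no list. Can its proof be extended to $k\ge2$?
\item Is there a count like the one in Lemma~\ref{lm-key} that gives a comparably simple description of the toroidal graphs with a 3-cut?
\end{enumerate}

\end{document}
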